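\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\haus}{\mathcal{H}^{N-1}}
\newcommand{\leb}{\mathcal{L}^{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\wks}{\overset{*}{\rightharpoonup}}
\newcommand{\mres}{\,\llcorner\,}
\newcommand{\imt}{\mathrm{im}_{\rm T}}
\newcommand{\domg}{\mathrm{dom}_{\rm G}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the core-radius approximation for cavitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

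\begin{document}

\begin{abstract}
Bresciani and Friedrich approximate an elastic energy that charges the volume and the perimeter of cavities by energies on perforated domains. We give a short proof of their result. It rests on one integral identity, valid with or without perforations, which is linear in the characteristic functions of the cavities and passes to weak limits. Compactness, the lower bound and, in the absence of the perimeter term, $\Gamma$-convergence follow without further assumptions. With the perimeter term, we construct recovery sequences whenever the perimeters converge along radii comparable to the core radii. This covers the condition used in the original proof, but not the weaker lower-limit hypothesis printed in the original statement.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Soft solids under tension can open voids in their interior. Since the work of Ball \cite{Ball82}, this has been modelled by discontinuous minimizers of the elastic energy. If the voids have a cost of their own, one is led to the functional
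\begin{equation}\label{eq:intro}
(A,y)\mapsto\int_\Omega W(Dy)\,dx+\sum_{a\in A}\big(\lambda_{\rm v}|\imt(y,a)|+\lambda_{\rm p}\per(\imt(y,a))\big),
\end{equation}
where $A$ is a finite set of flaw points and $\imt(y,a)$ is the cavity opened at $a$. Singular minimizers are hard to compute. The core-radius approximation removes the balls $B(a,\eps)$ from the body, forbids cavitation in what remains, and charges the deformed balls instead of the cavities. The question is whether the resulting energies converge to \eqref{eq:intro} as $\eps\to0^+$.

\subsection{Relevant literature}
The analytical framework, including the invertibility condition (INV), is due to M\"uller and Spector \cite{MS}. The model with finitely many flaw points is due to Sivaloganathan and Spector \cite{SS}. For $\lambda_{\rm v}=\lambda_{\rm p}=0$, convergence was proved in \cite{SST} for one flaw point. Henao treated several points by means of a stronger condition (INV$'$) \cite{H}, and then variable points \cite{Hthesis}.

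The functional \eqref{eq:intro} was treated by Bresciani and Friedrich \cite[Theorems 2.3--2.5]{BF}, whose proof is the only one we know. It follows the cavities as sets. The inclusion and splitting properties of topological images are transferred to perforated domains, an extended distributional determinant is shown to be a measure and is evaluated, and the sets are compared on spheres selected by a diagonal argument. That proof also imports the weak closure of (INV$'$), the weak continuity of the distributional determinant, the positivity of the limiting Jacobian, and the behaviour of (INV) and of the distributional determinant under changes of variables.

\subsection{Contributions of the paper}
We replace these ingredients by the identity
\begin{equation}\label{eq:intro-div}
-\int\psi(y)\cdot(\cof Dy)D\varphi\,dx=\int\varphi\,(\Div\psi)(y)\det Dy\,dx+\sum_{a\in A}\varphi(a)\int_{E_a}\Div\psi\,d\xi .
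\end{equation}
Here $E_a$ is the cavity or the deformed perforation at $a$, and $\varphi$ is constant near each perforation. Both classes of deformations satisfy \eqref{eq:intro-div}. Together with injectivity and the absence of matter in the cavities, it characterizes the limiting class. Since it is linear in $\chi_{E_a}$, one weak limit gives both compactness and the lower bound, even when flaw points coalesce. It is also visibly invariant under changes of variables, as needed for recovery sequences.

The only delicate point is the degree on the boundary of a perforation, where the deformation is known to be differentiable only tangentially. Lemma \ref{lem:boundary} deals with it. Besides standard facts on Sobolev and $BV$ functions, we import two results: the integral formula \eqref{eq:degree} for the degree, and Lemma \ref{lem:MS} on balls inside the body. No result of \cite{BF} is used.

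Several ideas are borrowed. Identities such as \eqref{eq:intro-div} belong to the theory of Cartesian currents \cite{GMS}, and Henao and Mora-Corral made them a tool for cavitation \cite{HM10,HM12}. See \cite{BHM} for their link with the degree and \cite{HMO} for versions up to the boundary. The regularity of the inverse deformation, which lies behind Lemmas \ref{lem:boundary} and \ref{lem:restriction}, is studied in \cite{HM11}. Identifying the Jacobian by blow-up is in the spirit of \cite{DG}. Reparametrizing radially in the recovery sequence is the idea of \cite{BF}, and the estimate of its cost goes back to \cite{Ball02}.

\subsection{Discussion and outlook}\label{subsec:discussion}
Our statements differ from those of \cite{BF} in three respects.

\emph{Cavities of zero volume.} As in \cite{SS}, a flaw point is allowed to open no cavity. In \cite[Definition 2.1]{BF} the volumes are strictly positive, but then compactness fails for $A_n=\{a\}$ and $y_n=\mathrm{id}$. Allowing zero volumes only strengthens the other two theorems.

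\emph{The reference domain.} We test (INV$'$) on domains compactly contained in $\Omega$. This agrees with \cite{BF} when $\RN\setminus\Omega$ is connected, which is how we read the simple connectedness assumed there. For compactness and the lower bound the distinction is irrelevant.

\emph{The hypothesis on the perimeters.} Theorem 2.5 of \cite{BF} is stated for an arbitrary sequence $\eps_n\to0^+$ under the assumption
\begin{equation}\label{eq:liminf}
\liminf_{r\to0^+,\ r\text{ good}}\per\big(\imt(y,B(a,r))\big)=\per(\imt(y,a))\quad\text{for all }a\in A.
\end{equation}
Its proof picks good radii $r_n$ with $r_n/\eps_n\to1$ and uses that the perimeters converge along these radii. This does not follow from \eqref{eq:liminf}, since a lower limit may be attained only at scales far from $\eps_n$. We assume the convergence explicitly, and only ask that $r_n$ be comparable to $\eps_n$; see \eqref{eq:hyp}. This covers every case reached by the argument of \cite{BF}. It includes all sequences $(\eps_n)$ when the lower limit in \eqref{eq:liminf} is a limit, as it is in \cite[Examples 7.1--7.3]{BF}. For one flaw point, it also includes suitable sequences $(\eps_n)$ under \eqref{eq:liminf} alone. \emph{For $\lambda_{\rm p}>0$ and arbitrary $(\eps_n)$, we do not prove that \eqref{eq:liminf} alone suffices, and we do not know whether it does.}

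\subsection{Structure of the paper}
Section \ref{sec:setting} contains the statements and Section \ref{sec:prelim} the background. The identity \eqref{eq:intro-div} is established in Section \ref{sec:perforated}. The main results are deduced from it in Section \ref{sec:proof}.

\subsection{Notation}
We write $B(a,r)$ and $S(a,r)$ for open balls and spheres, $|E|$ for the Lebesgue measure $\leb(E)$, and $\partial^*E$ for the reduced boundary. The push-forward of a measure $\mu$ under $y$ is $y_\#\mu$. Integrals over hypersurfaces are taken with respect to $\haus$. Deformations take values in $\RN$, and their traces are denoted by the same letter. The matrices with positive determinant form the set $\R^{N\times N}_+$.

\section{Setting and main results}\label{sec:setting}

Fix $N\ge2$, $p\in(N-1,\infty)$, $M\in\mathbb N$ and $\lambda_{\rm v},\lambda_{\rm p}\ge0$. Let $\Omega\subset\RN$ be a bounded Lipschitz domain, $H\subset\Omega$ a compact set, $\Gamma\subset\partial\Omega$ a set of positive $\haus$-measure, and $y_{\rm D}\in W^{1,p}(\Omega)$ a boundary datum. The notions of degree, topological image, geometric domain, area vector $\sigma_y$ and good radius are recalled in Section \ref{sec:prelim}, together with (INV) and (INV$'$).

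\subsection{Variational model and its regularization}
For $0\le\eps<\dist(H,\partial\Omega)$, let $\mathcal A_\eps$ consist of the sets $A\subset H$ of at most $M$ points with mutual distances at least $3\eps$. Put
\[
\Omega^A_\eps:=\Omega\setminus\bigcup_{a\in A}\overline B(a,\eps),\qquad\text{where }\overline B(a,0):=\{a\}.
\]

\begin{definition}[Deformations]\label{def:Y}
For $A\in\mathcal A_0$, the class $\mathcal Y^A_0$ consists of the maps $y\in W^{1,p}(\Omega)$ such that:
\begin{enumerate}[\rm(i)]
\item $\det Dy$ is integrable and positive almost everywhere;
\item $y$ satisfies {\rm(INV)};
\item $y=y_{\rm D}$ on $\Gamma$;
\item $\mathrm{Det}\,Dy=(\det Dy)\leb+\sum_{a\in A}\kappa_a\delta_a$ for some $\kappa_a\ge0$; that is, for all $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:Det}
\int_\Omega\big(y\cdot(\cof Dy)D\varphi+N\varphi\det Dy\big)\,dx+N\sum_{a\in A}\kappa_a\varphi(a)=0 .
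\end{equation}
\end{enumerate}
\end{definition}

\begin{definition}[Approximating deformations]\label{def:Yeps}
For $\eps>0$ and $A\in\mathcal A_\eps$, the class $\mathcal Y^A_\eps$ consists of the maps $y\in W^{1,p}(\Omega^A_\eps)$ that satisfy {\rm(i)} and {\rm(iii)} above, {\rm(INV$'$)} in place of {\rm(ii)}, and the following.
\begin{enumerate}
\item[\rm(iv)] For each $a\in A$, with $B=B(a,\eps)$ and $S=S(a,\eps)$:
\begin{enumerate}
\item[\rm(iv.1)] the trace of $y$ belongs to $W^{1,p}(S)$;
\item[\rm(iv.2)] $y(x)\notin\imt(y,B)$ for almost every $x\in\Omega^A_\eps$;
\item[\rm(iv.3)] $\deg(y,B,\cdot)\ge0$;
\item[\rm(iv.4)] the trace is injective outside an $\haus$-null subset of $S$;
\item[\rm(iv.5)] $\sigma_y\ne0$ $\haus$-almost everywhere on $S$, and $\haus\big(y(S)\cap y(\domg(y))\big)=0$.
\end{enumerate}
\item[\rm(v)] The extended distributional determinant equals $(\det Dy)\leb$; that is, for all $\varphi\in C_c^\infty(\Omega)$,
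\begin{equation}\label{eq:Det-eps}
\int_{\Omega^A_\eps}\big(y\cdot(\cof Dy)D\varphi+N\varphi\det Dy\big)\,dx+\sum_{a\in A}\int_{S(a,\eps)}\varphi\,y\cdot\sigma_y=0 .
\end{equation}
\end{enumerate}
\end{definition}

For $\eps\ge0$ let $\mathcal Q_\eps:=\{(A,y):A\in\mathcal A_\eps,\ y\in\mathcal Y^A_\eps\}$. Given $(A,y)\in\mathcal Q_\eps$ and $a\in A$, set
\[
E_a:=\imt(y,a)\ \text{ if }\eps=0,\qquad E_a:=\imt(y,B(a,\eps))\ \text{ if }\eps>0 .
\]
The energy is
\[
\mathcal E_\eps(A,y):=\int_{\Omega^A_\eps}W(Dy)\,dx+\sum_{a\in A}\big(\lambda_{\rm v}|E_a|+\lambda_{\rm p}\per(E_a)\big).
\]

\subsection{Main results}
The density $W$ is finite and of class $C^1$ on $\R^{N\times N}_+$, and equals $+\infty$ elsewhere. It is polyconvex: $W(F)$ is a nonnegative convex function of the minors of $F$, finite wherever the determinant variable is positive. Moreover, for $F\in\R^{N\times N}_+$,
\begin{align}
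W(F)&\ge c|F|^p+g(\det F),\label{eq:coercive}\\
|F^\top DW(F)|&\le c_1(W(F)+c_0).\label{eq:stress}
\end{align}
Here $c,c_1>0$, $c_0\ge0$, and $g\ge0$ is a Borel function with $g(t)\to\infty$ as $t\to0^+$ and $g(t)/t\to\infty$ as $t\to\infty$.

Let $\eps_n\to0^+$ and $(A_n,y_n)\in\mathcal Q_{\eps_n}$. We write $(A_n,y_n)\to(A,y)$ if two conditions hold. First, $A_n=\{a^n_1,\dots,a^n_\ell\}$ has a fixed number $\ell$ of elements, $a^n_i\to a_i$, and $A=\{a_1,\dots,a_\ell\}$, possibly with repetitions. Second, for all $\delta>0$,
\[
y_n\wk y\ \text{ in }W^{1,p}(\Omega^A_\delta),\qquad\det Dy_n\wk\det Dy\ \text{ in }L^1(\Omega^A_\delta).
\]

\begin{theorem}[Compactness]\label{thm:compactness}
If $\sup_n\mathcal E_{\eps_n}(A_n,y_n)<\infty$, then a subsequence of $(A_n,y_n)$ converges to some $(A,y)\in\mathcal Q_0$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lb}
If $(A_n,y_n)\to(A,y)\in\mathcal Q_0$, then $\liminf_n\mathcal E_{\eps_n}(A_n,y_n)\ge\mathcal E_0(A,y)$.
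\end{theorem}

\begin{theorem}[Optimality of the lower bound]\label{thm:ub}
Let $\eps_n\to0^+$ and $(A,y)\in\mathcal Q_0$. If $\lambda_{\rm p}>0$, suppose that there are $\Lambda\ge1$ and, for each $a\in A$, good radii $r_{n,a}$ at $a$ such that, for large $n$,
\begin{equation}\label{eq:hyp}
\Lambda^{-1}\le r_{n,a}/\eps_n\le\Lambda,\qquad\text{and}\qquad\per\big(\imt(y,B(a,r_{n,a}))\big)\to\per(\imt(y,a)).
\end{equation}
Then, for large $n$, there are $y_n\in\mathcal Y^A_{\eps_n}$ such that $(A,y_n)\to(A,y)$ and $\mathcal E_{\eps_n}(A,y_n)\to\mathcal E_0(A,y)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Approximate differentiability}\label{subsec:approx}
Let $G$ be open and let $y\in W^{1,p}(G)$ have an integrable, almost everywhere positive Jacobian. A point $x$ belongs to the \emph{geometric domain} $\domg(y)$ if $y$ is approximately differentiable at $x$, $\det Dy(x)>0$, and there are $w\in C^1(\RN;\RN)$ and a compact set of density one at $x$ on which $y=w$ and $Dy=Dw$. This set has full measure in $G$.

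For measurable $E\subset G$, let $m_E(\xi)$ be the number of points of $E\cap\domg(y)$ that are mapped to $\xi$. The area formula \cite[p.~220]{GMS} gives, for bounded Borel functions $\zeta$,
\begin{equation}\label{eq:area}
\int_E\zeta(y)\det Dy\,dx=\int_{\RN}\zeta\,m_E\,d\xi .
\end{equation}
Thus preimages of null sets are null. In particular, an identity valid for almost every $\xi$ may be evaluated at $\xi=y(x)$ for almost every $x$. Since $w$ is a diffeomorphism near $x$,
\begin{equation}\label{eq:density}
\{m_E\ge1\}\text{ has density one at }y(x)\text{ whenever $E$ is a neighbourhood of }x\in\domg(y).
\end{equation}
Consequently the following are equivalent: $y$ is injective outside a null set; $m_G\le1$ almost everywhere; $y$ is injective on $\domg(y)$. For the passage from the second property to the third, apply \eqref{eq:density} to disjoint neighbourhoods of two points with the same image.

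\subsection{Topological degree}
Let $U$ be a bounded $C^2$ domain with outer normal $\nu$, and let $y\in W^{1,p}(\partial U)$. We always use the continuous representative of $y$, which maps $\haus$-null sets to $\haus$-null sets \cite{MM}. Its \emph{area vector} is $\sigma_y:=(\cof D^{\rm t}y)\nu$, where $D^{\rm t}$ is the tangential gradient. By the area formula, $\haus(y(\partial U))<\infty$. If $y$ is injective outside an $\haus$-null set, then
\begin{equation}\label{eq:area-surface}
y_\#(|\sigma_y|\haus\mres\partial U)=\haus\mres y(\partial U).
\end{equation}

The Brouwer degree $\deg(y,U,\cdot)$ is constant on each component of $\RN\setminus y(\partial U)$ and vanishes on the unbounded one. The \emph{topological image} $\imt(y,U)$ is the bounded open set where it is nonzero. The degree is integrable, and by \cite[Proposition 2.1]{MST}
\begin{equation}\label{eq:degree}
\int_{\RN}\deg(y,U,\xi)\Div\psi(\xi)\,d\xi=\int_{\partial U}\psi(y)\cdot\sigma_y\qquad\text{for all }\psi\in C^1(\RN;\RN).
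\end{equation}

\subsection{Invertibility conditions}
Let $G=\Omega^A_\eps$ with $\eps\ge0$. Call a $C^2$ domain $U$ \emph{admissible} if $U\subset\subset\Omega$ and $\partial U\subset G$. Let $U_h$ be the set where the signed distance from $\partial U$, taken negative in $U$, is less than $h$. A property holds for \emph{almost every admissible domain} if, for each admissible $U$, it holds for $U_h$ for almost every $h$ near $0$. It then holds for almost every admissible ball with any given centre.

If $y\in W^{1,p}(G)$, then for almost every admissible $U$ the trace belongs to $W^{1,p}(\partial U)$ and $\sigma_y=(\cof Dy)\nu$. For $\eta\in C_c^\infty(\R)$ supported in an interval where the $U_h$ are admissible $C^2$ domains, consider the \emph{layered function} $\varphi:=\int\eta(h)\chi_{U_h}\,dh$. On $\partial U_h$ we have $D\varphi=-\eta(h)\nu$. Hence the coarea formula and \eqref{eq:degree} give
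\begin{equation}\label{eq:slice}
-\int_G\psi(y)\cdot(\cof Dy)D\varphi\,dx=\int\eta(h)\int_{\RN}\deg(y,U_h,\xi)\Div\psi(\xi)\,d\xi\,dh
\end{equation}
for every $\psi\in C^1(\RN;\RN)$ such that $\psi(y)$ is bounded on the support of $D\varphi$.

The map $y$ satisfies (INV$'$) if, for almost every admissible $U$,
\[
y(x)\in\imt(y,U)\iff x\in U\qquad\text{for almost every }x\in G.
\]
For $\eps=0$ this is condition (INV). It implies that $y$ is essentially bounded on $K\cap G$ for each compact $K\subset\Omega$, so that \eqref{eq:Det} and \eqref{eq:Det-eps} make sense. Applied to a countable base of balls, it shows that $y$ is injective outside a null set.

\begin{lemma}[{\cite[Lemma 3.5]{MS}}]\label{lem:MS}
Let $y\in W^{1,p}(B(x_0,R))$ satisfy {\rm(INV)} in $B(x_0,R)$, with $\det Dy>0$ almost everywhere. Then $\deg(y,B(x_0,r),\cdot)$ takes values in $\{0,1\}$ for almost every $r\in(0,R)$.
\end{lemma}

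Finally, let $y\in W^{1,p}(\Omega)$ have positive Jacobian. A radius $r<\dist(a,\partial\Omega)$ is \emph{good} at $a$ if:
\begin{enumerate}
\item[(G1)] the trace belongs to $W^{1,p}(S(a,r))$, and $\haus$-almost every $x\in S(a,r)$ lies in $\domg(y)$, with trace equal to $y(x)$ and with $\sigma_y(x)=(\cof Dy(x))\nu(x)$;
\item[(G2)] for each $\psi\in C_c^\infty(\RN;\RN)$, $r$ is a Lebesgue point of $s\mapsto\int_{S(a,s)}\psi(y)\cdot(\cof Dy)\nu$.
\end{enumerate}
Almost every radius is good, by the theorems of Fubini and Lebesgue and the separability of $C_0(\RN)$. The \emph{cavity} at $a$ is
\[
\imt(y,a):=\bigcap_{r\text{ good}}\overline{\imt(y,B(a,r))}.
\]
The good balls of \cite{BF} satisfy (G1), (G2) and further conditions that also hold for almost every radius. The proof of Proposition \ref{prop:direct} shows that discarding a null set of radii changes the cavity only by a null set.

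\section{Deformations on perforated domains}\label{sec:perforated}

\subsection{The degree on the boundary of a perforation}
The images of the two boundary spheres of an annulus cut $\RN$ into regions. We show that each region without matter borders on one that contains matter.

\begin{lemma}\label{lem:boundary}
Let $V=B(a,t)\setminus\overline B(a,\eps)$ with $0<\eps<t$, and let $y\in W^{1,p}(V)$ have an integrable, almost everywhere positive Jacobian. Suppose that the trace of $y$ belongs to $W^{1,p}(\partial V)$ and is injective outside an $\haus$-null set. Write $d_r:=\deg(y,B(a,r),\cdot)$. If $d_\eps(y(x))=0$ and $d_t(y(x))=1$ for almost every $x\in V$, then
\[
|d_\eps|+|d_t-1|\le1\qquad\text{on }\RN\setminus y(\partial V).
\]
\end{lemma}

\begin{proof}
Let $\Sigma:=y(\partial V)$, and orient $\sigma_y$ by the outer normal of $V$. We use an auxiliary function that plays the role of the first component of $y^{-1}$. Consider the vector measure
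\[
\mu:=y_\#\big((\cof Dy)e_1\,\leb\mres V\big)-y_\#\big(x_1\sigma_y\,\haus\mres\partial V\big).
\]
We claim that $\int\psi\cdot d\mu=0$ for all divergence-free $\psi\in C_c^\infty(\RN;\RN)$. For smooth $y$ this is the divergence theorem, because $(\cof Dy)^\top\psi(y)$ is divergence-free. In general, $y$ is the sum of a map in $W_0^{1,p}(V)$ and the linear interpolation of its two traces along rays. So it is a limit of smooth maps in $W^{1,p}(V)$ and $W^{1,p}(\partial V)$ simultaneously, and the claim follows since $p>N-1$. Thus $\mu$ is curl-free, and $\mu=Du$ for some $u\in BV_{\rm loc}(\RN)$.

The set $V\cap y^{-1}(\Sigma)$ is null. By injectivity on $\partial V$, \eqref{eq:area-surface} and \eqref{eq:degree},
\begin{equation}\label{eq:jumps}
|Du|\mres\Sigma=|(y^{-1})_1|\,\haus\mres\Sigma,\qquad|Dd_\eps|+|Dd_t|\le\haus\mres\Sigma,
\end{equation}
where $y^{-1}$ is the inverse of the trace. Call a component $Z$ of $\RN\setminus\Sigma$ \emph{empty} if $V\cap y^{-1}(Z)$ is null. On an empty component $\mu$ vanishes, so $u$ is constant. On every other component $(d_\eps,d_t)=(0,1)$. Not all components are empty.

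Let $Z$ be empty. The reduced boundaries of the components lie in $\Sigma$, and a point belongs to at most two of them. So the perimeters of the components have sum at most $2\haus(\Sigma)$. For such a partition, $\haus$-almost every point of $\partial^*Z$ lies in the reduced boundary of a second component \cite[Theorem 4.17]{AFP}. As $\per(Z)>0$, there is $Z'\ne Z$ such that $I:=\partial^*Z\cap\partial^*Z'$ has positive $\haus$-measure. If $v\in BV_{\rm loc}(\RN)$ is constant on $Z$ and on $Z'$, then \cite[Theorem 3.77]{AFP}
\begin{equation}\label{eq:jump-formula}
|Dv|\mres I=|v(Z)-v(Z')|\,\haus\mres I .
\end{equation}

If $Z'$ were empty, \eqref{eq:jumps} and \eqref{eq:jump-formula} for $v=u$ would show that $|(y^{-1})_1|$ equals a constant $k$ almost everywhere on $I$. But $\partial V\cap\{|x_1|=k\}$ is $\haus$-null, and so is its image. Hence $Z'$ is not empty, and $(d_\eps,d_t)=(0,1)$ on $Z'$. Now \eqref{eq:jumps} and \eqref{eq:jump-formula} for $v=d_\eps$ and $v=d_t$ give the assertion on $Z$.
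\end{proof}

\subsection{The divergence identity}
Let $\eps\ge0$, $A\in\mathcal A_\eps$ and $G=\Omega^A_\eps$. A \emph{test function} is a Lipschitz function $\varphi$ with compact support in $\Omega$ that is constant near each $\overline B(a,\eps)$. A \emph{test field} is a bounded $\psi\in C^1(\RN;\RN)$ whose divergence has compact support. Every $\zeta\in C_c^\infty(\RN)$ is the divergence of a test field, namely of $e_1\int_{-\infty}^{\xi_1}\zeta(s,\xi_2,\dots,\xi_N)\,ds$.

Let $y\in W^{1,p}(G)$ have an integrable, almost everywhere positive Jacobian. Given $\theta_a\in L^1_{\rm loc}(\RN)$ for $a\in A$, we consider the identity
\begin{equation}\label{eq:div}
-\int_G\psi(y)\cdot(\cof Dy)D\varphi\,dx=\int_G\varphi\,(\Div\psi)(y)\det Dy\,dx+\sum_{a\in A}\varphi(a)\int_{\RN}\theta_a\Div\psi\,d\xi
\end{equation}
for all test functions and test fields. We also consider the non-interpenetration condition
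\begin{equation}\label{eq:inj}
m_G\le1\quad\text{and}\quad m_G\,\theta_a=0\quad\text{almost everywhere, for all }a\in A.
\end{equation}
By \eqref{eq:area}, the second part says that $\theta_a(y(x))=0$ for almost every $x$.

\begin{lemma}\label{lem:div-deg}
{\rm(i)} If \eqref{eq:div} holds, then for almost every admissible domain $U$
\begin{equation}\label{eq:deg}
\deg(y,U,\cdot)=m_{U\cap G}+\sum_{a\in A\cap U}\theta_a\quad\text{almost everywhere.}
\end{equation}
In particular, the $\theta_a$ are integrable and are determined by $y$. If $\eps=0$, then \eqref{eq:deg} also holds for every ball with good radius.

{\rm(ii)} If $\deg(y,B,\cdot)=m_B$ for almost every ball $B\subset\subset G$, then \eqref{eq:div} holds for suitable $\theta_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:slice} and \eqref{eq:area}, for a layered function $\varphi$ the identity \eqref{eq:div} reads
\begin{equation}\label{eq:layered}
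\int\eta(h)\int_{\RN}\Big(\deg(y,U_h,\cdot)-m_{U_h\cap G}-\sum_{a\in A\cap U_h}\theta_a\Big)\Div\psi\,d\xi\,dh=0 .
\end{equation}

(i) Varying $\eta$, and letting $\Div\psi$ run through a countable dense subset of $C_c^\infty(\RN)$, we obtain \eqref{eq:deg}. Now let $\eps=0$, let $r$ be good at $x_0$, and let $\psi\in C_c^\infty$. Multiply \eqref{eq:deg} for $U=B(x_0,s)$ by $\Div\psi$ and integrate. The left-hand side has a Lebesgue point at $s=r$ by \eqref{eq:degree}, (G1) and (G2). The right-hand side is left-continuous in $s$. So, for $s=r$, the two sides of \eqref{eq:deg} have the same distributional gradient. Being integrable, they coincide.

(ii) By \eqref{eq:layered}, the identity \eqref{eq:div} holds for $\varphi=\rho_\delta(\cdot-z)$ whenever $B(z,\delta)\subset\subset G$, where $\rho_\delta$ is a radial mollifier that is constant near $0$. Given a Lipschitz function $\varphi$ with compact support in $G$, multiply by $\varphi(z)$, integrate in $z$, and let $\delta\to0^+$. This proves \eqref{eq:div} for $\varphi$.

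Next fix $a\in A$, and consider layered functions $\int\eta(t)\chi_{B(a,t)}\,dt$ with $t>\eps$ close to $\eps$. If $\int\eta=0$, such a function has compact support in $G$. Hence
\[
\theta_a:=\deg(y,B(a,t),\cdot)-m_{B(a,t)\cap G}
\]
is the same for almost all these $t$. With this choice, \eqref{eq:layered} holds for every $\eta$. Each test function is a sum of such layered functions and of a function with compact support in $G$.
\end{proof}

\begin{proposition}\label{prop:direct}
Let $\eps\ge0$ and $y\in\mathcal Y^A_\eps$. Then \eqref{eq:div} and \eqref{eq:inj} hold with $\theta_a=\chi_{E_a}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the identity.} If $\eps>0$, set $\kappa_a:=\frac1N\int_{S(a,\eps)}y\cdot\sigma_y$, which equals $\int\deg(y,B(a,\eps),\xi)\,d\xi$ by \eqref{eq:degree}. Insert layered functions in \eqref{eq:Det} or \eqref{eq:Det-eps} and use \eqref{eq:slice} with $\psi(\xi)=\xi/N$. For almost every admissible ball $B$ this gives
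\begin{equation}\label{eq:volume}
\int_{\RN}\deg(y,B,\xi)\,d\xi=\int_{\RN}m_{B\cap G}\,d\xi+\sum_{a\in A\cap B}\kappa_a .
\end{equation}
By (INV$'$), $m_G\le1$. For almost every ball $B\subset\subset G$, Lemma \ref{lem:MS} and (INV$'$) yield
\[
\deg(y,B,\cdot)=\chi_{\imt(y,B)}\ge m_B,
\]
and \eqref{eq:volume} forces equality. By Lemma \ref{lem:div-deg}, \eqref{eq:div} holds for some $\theta_a$.

Fix $a\in A$. For almost every $t>\eps$ close to $\eps$, with $V_t:=B(a,t)\cap G$, we have
\begin{equation}\label{eq:dt}
d_t:=\deg(y,B(a,t),\cdot)=m_{V_t}+\theta_a .
\end{equation}
Below, $t$ is restricted to such values. We get $d_t\to\theta_a$ in $L^1$ as $t\to\eps^+$, and $\int\theta_a=\kappa_a$ by \eqref{eq:volume}. For almost every $x\in G\setminus V_t$, both $d_t$ and $m_{V_t}$ vanish at $y(x)$, by (INV$'$) and injectivity. Letting $t\to\eps^+$, we find $\theta_a(y(x))=0$ for almost every $x\in G$. This proves \eqref{eq:inj}. It remains to identify $\theta_a$.

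\emph{Step 2: the case $\eps=0$.} By Lemma \ref{lem:MS}, $d_t$ is the characteristic function of $\imt(y,B(a,t))$, whose boundary is null. So $\theta_a=\chi_T$ for some set $T$, and $E_a\subset T$ up to a null set. Conversely, by Lemma \ref{lem:div-deg}(i), for every good $r$ we have $T\subset\imt(y,B(a,r))$ up to a null set. By Lindel\"of's theorem, the intersection of closed sets defining $E_a$ reduces to a countable one. Hence $\theta_a=\chi_{E_a}$.

\emph{Step 3: the case $\eps>0$.} Choose a null subset of $G$ that contains $y^{-1}(y(S(a,\eps)))$ and outside which $y$ is injective. Almost every sphere $S(a,t)$ meets it in an $\haus$-null set. Together with (iv.4), this shows that the trace of $y$ on $\partial V_t$ is injective outside an $\haus$-null set. For almost every $x\in V_t$ we have $d_t(y(x))=1$ by \eqref{eq:dt}, and $d_\eps(y(x))=0$ by (iv.2).

Lemma \ref{lem:boundary} applies. Since $d_\eps\ge0$, it gives $d_\eps=\chi_{E_a}\le d_t$. Letting $t\to\eps^+$, we obtain $\chi_{E_a}\le\theta_a$. Both functions have integral $\kappa_a$, so they coincide.
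\end{proof}

\begin{proposition}\label{prop:converse}
Let $y\in W^{1,p}(\Omega)$ satisfy {\rm(i)} and {\rm(iii)} of Definition \ref{def:Y}. Suppose that \eqref{eq:div} and \eqref{eq:inj} hold with $\eps=0$ and some $\theta_a\ge0$. Then $y\in\mathcal Y^A_0$ and $\theta_a=\chi_{\imt(y,a)}$.
\end{proposition}

\begin{proof}
By \eqref{eq:deg} and \eqref{eq:inj}, for almost every admissible $U$,
\begin{equation}\label{eq:INV}
\deg(y,U,y(x))=m_U(y(x))=\chi_U(x)\qquad\text{for almost every }x\in\Omega .
\end{equation}
This gives (INV), so $y$ is locally bounded. By \eqref{eq:deg}, each $\theta_a$ has bounded support. Taking in \eqref{eq:div} a field $\psi$ equal to $\xi/N$ on a large ball, we obtain \eqref{eq:Det} for test functions, with $\kappa_a=\int\theta_a$. Any $\varphi\in C_c^\infty(\Omega)$ is a uniform limit of test functions with a common compact support whose gradients converge boundedly and almost everywhere. So \eqref{eq:Det} holds for $\varphi$, and $y\in\mathcal Y^A_0$. Since $y$ determines $\theta_a$, Proposition \ref{prop:direct} identifies it.
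\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Equi-coercivity}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
We pass to subsequences without relabelling.

\emph{Step 1: weak limits.} We may assume that $A_n=\{a^n_1,\dots,a^n_\ell\}$ with $a^n_i\to a_i\in H$. Set $A:=\{a_1,\dots,a_\ell\}$, $G_n:=\Omega^{A_n}_{\eps_n}$ and $E^n_i:=\imt(y_n,B(a^n_i,\eps_n))$.

For large $n$ the annuli $\{\eps_n<|x-a^n_i|<\frac32\eps_n\}$ are disjoint and lie in $G_n$. On each of them, subtract the mean of $y_n$, apply a rescaled extension operator, and add the mean back. By Poincar\'e's inequality and scaling, this extends $y_n$ to $\Omega$ with $\|Dy_n\|_{L^p(\Omega)}\le C\|Dy_n\|_{L^p(G_n)}$. By \eqref{eq:coercive} and the boundary condition, the extensions are bounded in $W^{1,p}(\Omega)$, and the functions $J_n:=\chi_{G_n}\det Dy_n$ are equi-integrable. So we may assume that
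\[
y_n\wk y\ \text{ in }W^{1,p}(\Omega)\text{ and a.e.},\qquad J_n\wk\vartheta\ \text{ in }L^1(\Omega),\qquad\chi_{E^n_i}\wks\theta^i\ \text{ in }L^\infty(\RN).
\]
Then $y=y_{\rm D}$ on $\Gamma$. The minors of $Dy_n$ of order at most $N-1$ converge weakly in $L^{p/(N-1)}$ to those of $Dy$.

On $\{\vartheta=0\}$ we have $J_n\to0$ in $L^1$, hence almost everywhere along a subsequence. Since $\int_{G_n}g(J_n)\,dx$ is bounded, Fatou's lemma shows that this set is null.

\emph{Step 2: the identity in the limit.} Put $\theta_a:=\sum_{i:\,a_i=a}\theta^i$. A test function $\varphi$ for $\Omega\setminus A$ is a test function for $G_n$ when $n$ is large, and then $\varphi(a^n_i)=\varphi(a_i)$. Write \eqref{eq:div} for $y_n$, by Proposition \ref{prop:direct}. Each term is the integral of a weakly convergent sequence against a bounded sequence that converges almost everywhere. By equi-integrability and Egorov's theorem,
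\begin{equation}\label{eq:limit}
-\int_\Omega\psi(y)\cdot(\cof Dy)D\varphi\,dx=\int_\Omega\varphi\,(\Div\psi)(y)\,\vartheta\,dx+\sum_{a\in A}\varphi(a)\int_{\RN}\theta_a\Div\psi\,d\xi .
\end{equation}

\emph{Step 3: $\vartheta=\det Dy$.} Let $x_0\in\Omega\setminus A$ be a Lebesgue point of $\vartheta$ and an $L^p$-Lebesgue point of $Dy$. Let $F:=Dy(x_0)$, and let $c_r$ be the mean of $y$ on $B(x_0,r)$. By Poincar\'e's inequality, $y^r(x):=(y(x_0+rx)-c_r)/r$ converges to $x\mapsto Fx$ in $W^{1,p}(B(0,1))$ as $r\to0^+$. Rescaling both variables in \eqref{eq:limit} gives, for $\varphi\in C_c^\infty(B(0,1))$,
\[
-\int\psi(y^r)\cdot(\cof Dy^r)D\varphi\,dx=\int\varphi(x)\,(\Div\psi)(y^r(x))\,\vartheta(x_0+rx)\,dx .
\]
Take $\psi(\xi)=\xi/N$ on $B(0,|F|+1)$ and let $r\to0^+$. The result is $\det F\int\varphi=\vartheta(x_0)\int\varphi$. Thus $\det Dy=\vartheta>0$ almost everywhere, and \eqref{eq:limit} is \eqref{eq:div}.

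\emph{Step 4: conclusion.} Let $m^n$ and $m$ be the multiplicities of $y_n$ on $G_n$ and of $y$ on $\Omega$. For $\zeta\in C_c(\RN)$,
\[
\int\zeta\,m^n\,d\xi=\int\zeta(y_n)J_n\,dx\to\int\zeta(y)\det Dy\,dx=\int\zeta\,m\,d\xi .
\]
Proposition \ref{prop:direct} gives $m^n\le1$ and $m^n+\chi_{E^n_i}\le1$. Hence $m\le1$ and $m+\theta^i\le1$. Since $m$ is integer-valued and $\theta^i\ge0$, we obtain \eqref{eq:inj}. By Proposition \ref{prop:converse}, $y\in\mathcal Y^A_0$ and
\begin{equation}\label{eq:cavities}
\sum_{i:\,a_i=a}\chi_{E^n_i}\wks\chi_{\imt(y,a)}\quad\text{in }L^\infty(\RN),\quad\text{for all }a\in A.
\end{equation}
Finally, $\Omega^A_\delta\subset G_n$ for large $n$, so $(A_n,y_n)\to(A,y)$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
We may assume that the lower limit is finite and is a limit. By the preceding proof, \eqref{eq:cavities} holds along a subsequence. Test it with $\zeta\in C_c(\RN;[0,1])$, and with $\Div\psi$ for $\psi\in C_c^1(\RN;\RN)$, $|\psi|\le1$. Taking suprema gives
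\[
|\imt(y,a)|\le\liminf_n\sum_{i:\,a_i=a}|E^n_i|,\qquad\per(\imt(y,a))\le\liminf_n\sum_{i:\,a_i=a}\per(E^n_i).
\]
All minors of $Dy_n$ converge weakly in $L^1(\Omega^A_\delta)$. So polyconvexity and the lemmas of Mazur and Fatou yield
\[
\int_{\Omega^A_\delta}W(Dy)\,dx\le\liminf_n\int_{G_n}W(Dy_n)\,dx .
\]
Let $\delta\to0^+$ and add the three inequalities with their weights.
\end{proof}

\subsection{Optimality of the lower bound}

\begin{lemma}\label{lem:restriction}
Let $\eps>0$, $A\in\mathcal A_\eps$ and $y\in\mathcal Y^A_0$. If $\eps$ is a good radius at every $a\in A$, then $y|_{\Omega^A_\eps}\in\mathcal Y^A_\eps$.
\end{lemma}

\begin{proof}
Conditions (i)--(iii) are inherited. Fix $a\in A$, and write $B=B(a,\eps)$, $S=\partial B$ and $d=\deg(y,B,\cdot)$. By Proposition \ref{prop:direct} and Lemma \ref{lem:div-deg}(i), $d=m_B+\chi_{\imt(y,a)}$. As in \eqref{eq:INV}, $d(y(x))=\chi_B(x)$ for almost every $x\in\Omega$. This gives (iv.2) and (iv.3). Conditions (iv.1), (iv.4) and (iv.5) follow from (G1), because $y$ is injective on $\domg(y)$, $\cof Dy$ is invertible there, and the trace maps $\haus$-null sets to $\haus$-null sets.

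The identity \eqref{eq:Det-eps} does not involve the values of $\varphi$ inside the perforations, so we may assume that $\varphi$ vanishes near $A$. Define $u(y(x)):=\varphi(x)$ for $x\in\domg(y)$, and $u:=0$ elsewhere. By \eqref{eq:div} and \eqref{eq:area},
\[
Du=y_\#\big((\cof Dy)D\varphi\,\leb\big).
\]
This measure is absolutely continuous, so $u\in W^{1,1}(\RN)$. The mollifications $u_k$ of $u$ are uniformly bounded. By \eqref{eq:density}, $u_k(y(x))\to\varphi(x)$ for every $x\in\domg(y)$, hence $\haus$-almost everywhere on $S$. Apply \eqref{eq:degree} to $\psi(\xi)=u_k(\xi)\xi$ and let $k\to\infty$:
\[
\int_S\varphi\,y\cdot\sigma_y=\int_{\RN}d(\xi)\,(\xi\cdot Du+Nu)\,d\xi=\int_B\big(y\cdot(\cof Dy)D\varphi+N\varphi\det Dy\big)\,dx .
\]
Substituting these identities, for all $a\in A$, into \eqref{eq:Det} gives \eqref{eq:Det-eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ub}]
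If $\lambda_{\rm p}=0$, choose any good radii $r_{n,a}\in(\eps_n,2\eps_n)$ and put $\Lambda=2$. For large $n$ the balls $B_{n,a}:=B(a,3\Lambda\eps_n)$ are disjoint and compactly contained in $\Omega$. In particular, $A\in\mathcal A_{\eps_n}$.

Define $f_n\colon\Omega\to\Omega$ as the identity outside these balls, and by
\[
f_n(x):=a+\tau(|x-a|)\frac{x-a}{|x-a|}\quad\text{in }B_{n,a}.
\]
Here $\tau(s)=s\,r_{n,a}/\eps_n$ on $[0,2\eps_n]$, and $\tau$ is affine on $[2\eps_n,3\Lambda\eps_n]$ with $\tau(3\Lambda\eps_n)=3\Lambda\eps_n$. Then $f_n$ is bi-Lipschitz and fixes $A$. The matrix $Df_n$ is symmetric, with eigenvalues in $[(3\Lambda)^{-1},3\Lambda]$.

Let $z_n:=y\circ f_n$. By the chain rule,
\[
(\cof Dz_n)D(\varphi\circ f_n)=\big((\cof Dy)D\varphi\big)\circ f_n\,\det Df_n .
\]
A change of variables therefore transfers \eqref{eq:div} and \eqref{eq:inj} from $y$ to $z_n$, with the same $\theta_a$. By Proposition \ref{prop:converse}, $z_n\in\mathcal Y^A_0$. Near $S(a,\eps_n)$ the map $f_n$ is a dilation that takes this sphere onto $S(a,r_{n,a})$. So $\eps_n$ is a good radius for $z_n$, and Lemma \ref{lem:restriction} shows that $y_n:=z_n|_{\Omega^A_{\eps_n}}$ belongs to $\mathcal Y^A_{\eps_n}$. Since $y_n=y$ outside the balls $B_{n,a}$, we have $(A,y_n)\to(A,y)$.

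By Theorem \ref{thm:lb}, it remains to prove $\limsup_n\mathcal E_{\eps_n}(A,y_n)\le\mathcal E_0(A,y)$ when the right-hand side is finite. We have
\[
\imt(y_n,B(a,\eps_n))=\imt(y,B(a,r_{n,a})).
\]
By \eqref{eq:deg} and \eqref{eq:inj}, this set has volume $|\imt(y,a)|+\int_{B(a,r_{n,a})}\det Dy\,dx$, which tends to $|\imt(y,a)|$. If $\lambda_{\rm p}>0$, its perimeter converges by \eqref{eq:hyp}.

For the elastic energy, write $Df_n(x)=e^L$ with $|L|\le\sqrt N\log(3\Lambda)$. For $F\in\R^{N\times N}_+$, \eqref{eq:stress} gives
\[
\frac{d}{ds}W(Fe^{sL})\le c_1|L|\,\big(W(Fe^{sL})+c_0\big).
\]
By Gronwall's inequality, $W(Fe^L)\le C(W(F)+c_0)$, with $C$ independent of $n$ and $x$. Changing variables, we conclude that
\[
\int_{B_{n,a}}W(Dz_n)\,dx\le C(3\Lambda)^N\int_{B_{n,a}}\big(W(Dy)+c_0\big)\,dx\to0 .\qedhere
\]
\end{proof}

\end{document}
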